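\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{im}}
\begin{document}
\title{Decoupling Hamiltonian Coupled KdV Systems\\ with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamiltonian coupled KdV systems with $N$ components, an arbitrary invertible
symmetric dispersion matrix and a nonzero cubic potential are classified. It
is proved that a system which does not decouple either is the KdV system of a
simple Euclidean Jordan algebra, or has no higher symmetry and exactly $N+2$
conservation laws. First order linear couplings are also treated. In
particular, every two-component system of this class, including those of
Nutku--O\u{g}uz and Gear--Grimshaw, either splits into scalar equations or has
exactly four conservation laws.
\end{abstract}

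An integrable equation usually loses its higher symmetries and conservation
laws when it is coupled to another one, and one would like to know all the
exceptions. For the KdV equation the best known ones are the systems of Hirota
and Satsuma \cite{hs}, Ito \cite{ito}, and Drinfeld and Sokolov \cite{ds},
whose components have different dispersion coefficients. Two-component systems
have been classified by the Painlev\'e test \cite{sak} and by symmetries
\cite{fo,me}, most recently by Mikhailov, Novikov and Wang \cite{mnw}, who list
the homogeneous polynomial hierarchies of orders three and five and obtain a
one-symmetry criterion. For any number of components, Svinolupov \cite{sv}
showed that $u_t=u_{xxx}+uu_x$ on a commutative algebra has nondegenerate higher
symmetries exactly when the algebra is Jordan. There all dispersion
coefficients are equal. We know of no classification which leaves both these
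coefficients and the number of components free.

Our starting point is the system of Nutku and O\u{g}uz \cite{no},
\begin{equation}\label{no}
q_t=q_{xxx}+2a_1qq_x+rr_x+(qr)_x,\quad r_t=r_{xxx}+2a_2rr_x+qq_x+(qr)_x .
\end{equation}
Hu and Liu \cite{hl} found that for $a_1+a_2=1$ it passes the Painlev\'e test
and splits into two KdV equations, so that its free parameter disappears. We
will show that integrability leaves no essential coupling parameter in the
much larger class
\[
u_t=\partial\frac{\delta H}{\delta u},\qquad
H=-\tfrac12\ip{Du_x}{u_x}+\tfrac12\ip{Ku}{u}+V(u).
\]
Here $\partial=\partial_x$, the field $u$ takes values in the Euclidean space
$E=\mathbb R^N$, the matrices $D$ and $K$ are real and symmetric, $\det D\ne0$,
and $V\neq0$ is a real cubic form.

Write $V=\frac16C(u,u,u)$ with $C$ symmetric and trilinear. Define a
commutative product by $\ip{uv}{w}=C(u,v,w)$, and symmetric matrices $L_u$ by
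$L_uv=uv$. The system becomes
\begin{equation}\label{sys}
u_t=Du_{xxx}+Ku_x+uu_x .
\end{equation}
We call it \emph{indecomposable} if no orthogonal change of variables splits it
into independent subsystems. Equivalently, no proper nonzero subspace is
invariant under $D$, $K$ and all $L_u$. Symmetries and densities are smooth
functions of finitely many $u_j=\partial^ju$, without explicit $x$ or $t$.
Densities are taken modulo constants and total derivatives, and this
equivalence is written $\sim$. When $N\ge3$ we assume that
\begin{equation}\label{nd}
L_v\ne0\quad\text{for every eigenvector $v$ of $D$}.
\end{equation}
This holds automatically for an indecomposable system with $K=0$, and we will
see that it cannot be dropped in general. Our result is the following.

\medskip
{\em For an indecomposable system (\ref{sys}) these properties are equivalent:
\begin{itemize}
\item[(i)] it has one symmetry of order at least four;
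\item[(ii)] it has one conserved density not equivalent to a function of $u,u_x$;
\item[(iii)] $D$ is scalar, $E$ is a simple Euclidean Jordan algebra, and
$K=L_\kappa$ for some $\kappa\in E$.
\end{itemize}
Suppose they fail. If $K=0$, or $N=2$, or $L_v\neq0$ for all $v\ne0$, then the
conserved densities are spanned by the $N$ components of $u$, by $|u|^2$ and
by $H$.}
\medskip

Nothing generic is assumed about the eigenvalues of $D$ or the leading
coefficient of the symmetry. The case $D=1$, $K=0$ of the equivalence is
essentially Svinolupov's, and the homogeneous two-component case overlaps with
\cite{me,mnw}. For the Majda--Biello system \cite{mb} the conservation laws were
determined by Vodov\'a-Jahnov\'a \cite{vj}, who also allows explicit $x$ and $t$.

The proof rests on the principle of Zakharov and Schulman \cite{zs} that an
extra invariant forces resonant amplitudes to vanish (see \cite{du,zo} for
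applications to equations of KdV type). We use it in an algebraic form close to
the symbolic method \cite{sw}. The main step is to extract two algebraic
relations from the amplitudes and to show that they forbid every nonlinear
coupling between unequal dispersion coefficients.

\bigskip
We begin with the shape of a symmetry. Let $E_a$ be the eigenspace of $D$ with
eigenvalue $a$, and $P_a$ the orthogonal projection onto it. A symmetry $G$ of
order $m$ solves $G_t=F'G$, where
$F'=D\partial^3+K\partial+\partial\circ L_u$. As usual \cite{msy}, its Fr\'echet
derivative $G'=\sum_{j=0}^mR_j\partial^j$ satisfies
$G'_t+[G',F']=\partial\circ L_G$. For $0\le j\le m+1$ the coefficient of
$\partial^{j+2}$ gives
\[
[R_{j-1},D]-3D\,\partial R_j=\Phi_j,\qquad R_{-1}=R_{m+1}=0,
\]
where $\Phi_j$ is linear in the $R_i$ with $i>j$ and their total derivatives,
with polynomial coefficients. With respect to $E=\bigoplus E_a$, the diagonal
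blocks of this equation determine those of $\partial R_j$. Its other blocks
determine the off-diagonal blocks of $R_{j-1}$.

Give $u_j$ the weight $j+2$. A function whose total derivative is a polynomial
is itself a polynomial, so descending induction shows that $R_j$ is a polynomial
of weight at most $m-j$. Hence $G$ is a polynomial of weight at most $m+2$, and
$B=R_m\ne0$ is a constant matrix commuting with $D$. The part $G^0$ of weight
$m+2$ has linear term $Bu_m$ and is a symmetry of
\begin{equation}\label{hom}
u_t=Du_{xxx}+uu_x .
\end{equation}

Assume (i), so that $m\ge4$. We first work with (\ref{hom}), using neither
indecomposability nor (\ref{nd}). Put
\[
E^+=\im B+\im B^T,\quad E^0=(E^+)^\perp,\quad E_a^+=E_a\cap E^+,\quad
M_w=\sum_aP_aL_wP_a .
\]
Both $E^+$ and $E^0=\ker B\cap\ker B^T$ are $D$-invariant. Vectors in $E^+$ will
be called \emph{active}.

\bigskip
Next we evaluate $G^0$ on superpositions of exponential waves, expanded as in
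\cite{ro}. Take $v_k\in E_{d_k}$, complex numbers $\xi_k$, and commuting symbols
$\epsilon_k$ with $\epsilon_k^2=0$. All forms are extended multilinearly to
complex vectors. For a set $I$ of indices let $\xi_I=\sum_I\xi_k$,
$\omega_I=\sum_Id_k\xi_k^3$ and $\epsilon_I=\prod_I\epsilon_k$. For generic $\xi$,
the system (\ref{hom}) has the solution
$u=\sum_I\epsilon_I\exp(\xi_Ix+\omega_It)U_I$, where $U_k=v_k$ and, for
$|I|\ge2$,
\begin{equation}\label{rec}
U_I=\Gamma_IW_I,\qquad W_I=\sum U_{I'}U_{I''},\qquad
\Gamma_I=\xi_I(\omega_I-\xi_I^3D)^{-1}.
\end{equation}
The sum is over unordered splittings of $I$ into two nonempty parts.

For a matrix $Z$ commuting with $D$, let $Z^{(k)}$ denote the substitution of
$Zv_k$ for $v_k$. The coefficients $G_I$ of $G^0[u]$ obey the linearization of
(\ref{rec}), starting from $G_k=\xi_k^mBv_k$. Therefore
\begin{equation}\label{GI}
G_I=\sum_{k\in I}\xi_k^mB^{(k)}U_I .
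\end{equation}
On the other hand, $G_I-\xi_I^mBU_I$ is a polynomial in $\xi$ and the $U_{I'}$
with $I'\subsetneq I$. Take $I=\{1,\dots,n-1\}$ and $\xi_n=-\xi_I$, multiply this
difference by $\omega_I-\xi_I^3D$, and pair it with $v_n$. On the hyperplane
$\Pi_n=\{\xi_1+\dots+\xi_n=0\}$ we obtain
\begin{equation}\label{ward}
\xi_n\Big(\sum_{k<n}\xi_k^mB^{(k)}+\xi_n^m\hat B^{(n)}\Big)A_n=\Omega_n\Psi_n,
\end{equation}
where
\[
A_n=\ip{W_I}{v_n},\qquad \Omega_n=\sum_{k=1}^nd_k\xi_k^3,\qquad
\hat B=(-1)^{m-1}B^T,
\]
and $\Psi_n$ is a polynomial in $\xi$ and the $U_{I'}$ with $|I'|\le n-2$.

For $n=3$ we have $A_3=C(v_1,v_2,v_3)$, and $\Psi_3$ is a polynomial in $\xi$.
Taking $d_1=d_3$ and $\xi_2=0$ in (\ref{ward}) gives
\begin{equation}\label{MB}
[M_w,B]=0\qquad(w\in E).
\end{equation}
Since $M_w$ is symmetric, it preserves $E^+$ and $E^0$.

When $d_1,d_2,d_3$ are not all equal, let $\Omega^\circ$ be $\Omega_3$ with any
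factor $\xi_k$ removed. If they are distinct, $\Omega^\circ=\Omega_3$. If they
are $a,a,b$, then
\begin{equation}\label{aab}
\Omega^\circ=3a\xi_1\xi_2+(a-b)(\xi_1\xi_3+\xi_2\xi_3).
\end{equation}
In either case $\Omega^\circ$ divides no nonzero monomial in $\xi_1,\xi_2,\xi_3$.
Applying (\ref{ward}) with $v_2,v_3\in E^0$, and then with $v_1,v_2\in E^0$, we
find that
\begin{equation}\label{two}
C(v_1,v_2,v_3)=0\quad\text{if $v_1\in E^+$, $v_2,v_3\in E^0$ and the $d_k$ are
not all equal.}
\end{equation}

\bigskip
Now let $n=4$ or $5$, and let $X_n\subset\Pi_n$ be the resonance set
$\Omega_n=0$. Call an irreducible component $Y$ of $X_n$ \emph{admissible} if it
contains a point with exactly one zero coordinate. We claim that
\begin{equation}\label{ind}
\xi_1^m,\dots,\xi_n^m\ \text{are linearly independent on every admissible }Y .
\end{equation}
Suppose that $\Lambda=\sum b_k\xi_k^m$ vanishes on $Y$. Say $\xi_n=0$ at the
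point in question, and use $\xi_1,\dots,\xi_{n-1}$ as coordinates on $\Pi_n$.
The terms $\xi_n^3$ and $\xi_n^m$ do not contribute to first or second
derivatives at that point. So $d\Omega_n\ne0$ there, and $\Lambda=\mu\Omega_n$
nearby, with $\mu$ holomorphic. At the point we get
$mb_k\xi_k^{m-1}=3\mu d_k\xi_k^2$ for $k<n$, and then
\[
d\mu\otimes d\Omega_n+d\Omega_n\otimes d\mu
=\Lambda''-\mu\Omega_n''=3(m-3)\mu\operatorname{diag}(d_k\xi_k)_{k<n}.
\]
The left side has rank at most two, while $n-1\ge3$. Hence $\mu=0$ at the point,
and $b_k=0$ for $k<n$. Finally $b_n=0$, since $\xi_n$ does not divide
$\Omega_n$. This proves (\ref{ind}).

The cubic $\Omega_5$ is irreducible on $\Pi_5$. Indeed, the singular points of
the projective surface $\Omega_5=0$ satisfy $d_1\xi_1^2=\dots=d_5\xi_5^2$, so
they are finite in number, whereas a factorization would give a curve of them.
Moreover $X_5$ is admissible, because no $\xi_k$ divides $\Omega_4$.

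On $X_n$ the matrix $\Gamma_I$ is unchanged when $I$ is replaced by its
complement. So there
\begin{equation}\label{amp}
A_4=\sum C(v_i,v_j,U_{kl}),\qquad A_5=\sum C(U_{ij},U_{kl},v_r),
\end{equation}
summed over the three, respectively fifteen, ways of choosing two disjoint
pairs. Both expressions are symmetric under permutations of the waves. The
denominators of $\Gamma_{ij}$ are products of linear forms in $\xi_i,\xi_j$. By
(\ref{ind}) none of these vanishes identically on an admissible $Y$. Thus
(\ref{ward}) gives on $Y$, for every $j$,
\[
\Big(\sum_{k\ne j}\xi_k^mB^{(k)}+\xi_j^m\hat B^{(j)}\Big)A_n=0 .
\]

Of the matrices $\Delta=\hat B-B$ and $\Sigma=\hat B+B$, one is symmetric and the
other skew, so each is diagonalizable over $\mathbb C$ on every $E_a$.
Subtracting two of the last equations gives
$(\xi_i^m\Delta^{(i)}-\xi_j^m\Delta^{(j)})A_n=0$. Inserting eigenvectors of
$\Delta$ and using (\ref{ind}), we get $\Delta^{(k)}A_n=0$ for all $k$. What
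remains is $\sum\xi_k^m\Sigma^{(k)}A_n=0$, and the same reasoning gives
$\Sigma^{(k)}A_n=0$. As $E^+=\im\Delta+\im\Sigma$, we have proved that
\begin{equation}\label{van}
A_n=0\ \text{on every admissible $Y$ whenever some $v_k$ is active.}
\end{equation}

\bigskip
Two algebraic relations follow from (\ref{van}). In both, $v_1,v_2,v_3$ are
eigenvectors of $D$ whose eigenvalues are not all equal, and at least one of
them is active. We write $\{i,j,k\}=\{1,2,3\}$ and work near a nonzero point of
$\Pi_3$ at which $\Omega^\circ=0$. All three coordinates of such a point are
nonzero.

For the first relation we add a long wave $v_4=w$, with $\xi_4$ near zero. The
component of $X_4$ through $(\xi_1,\xi_2,\xi_3,0)$ is admissible, and
$d\Omega_4\neq0$ at this point. The matrix $\xi_4\Gamma_{k4}$ is holomorphic
nearby and equals $-P_{d_k}/(3d_k\xi_k)$ at $\xi_4=0$. By (\ref{van}), the
function $\xi_4\sum_kC(v_i,v_j,U_{k4})$ is a holomorphic multiple of $\Omega_4$.
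Setting $\xi_4=0$, we see that $\Omega^\circ$, with its multiplicities, divides
the quadratic form
\[
\sum_k\frac{\sigma_k}{d_k}\,\xi_i\xi_j,\qquad \sigma_k=C(v_i,v_j,M_wv_k).
\]
For distinct eigenvalues $\Omega^\circ$ is cubic, and otherwise it is given by
(\ref{aab}). By linearity we conclude that, for every $w\in E$,
\begin{align}
&\sigma_1=\sigma_2=\sigma_3=0 &&\text{if $d_1,d_2,d_3$ are distinct},\label{s1}\\
&\sigma_1=\sigma_2,\quad \sigma_3=\frac{3b}{a-b}\,\sigma_1
&&\text{if $d_1=d_2=a$, $d_3=b$}.\label{s2}
\end{align}

For the second relation we add two short waves. Take any eigenvalue $a$ and any
$e\in E_a$, and put $v_4=v_5=e$, $\xi_4=p+s$, $\xi_5=-p$. On $X_5$,
\[
A_5=\sum_kC(v_i,v_j,\Gamma_{k45}W_{k45})+\sum C(U_{i4},U_{j5},v_k),
\]
with six terms in the last sum. For large $p$ the matrices $\Gamma_{45}$,
$\Gamma_{k4}$, $\Gamma_{k5}$ and $s\Gamma_{k45}$ are holomorphic near $s=0$. At
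$s=0$ they satisfy
\begin{gather*}
s\Gamma_{k45}=\frac{\xi_kP_{d_k}}{3(ap^2-d_k\xi_k^2)},\qquad
\Gamma_{45}=\frac1{3ap^2},\\
\Gamma_{k4},\,\Gamma_{k5}=\mp\frac{P_a}{3a\xi_kp}
+\frac1{p^2}\sum_{c\ne a}\frac{P_c}{a-c}+O(p^{-3}).
\end{gather*}
The terms of order $1/p$ cancel in $W_{k45}=v_kU_{45}+eU_{k4}+eU_{k5}$. Hence
$p^2W_{k45}\to T_ev_k$ as $p\to\infty$, where
\[
T_e=\frac1{3a}L_{e^2}+2\sum_{c\ne a}\frac{L_eP_cL_e}{a-c}.
\]

By (\ref{van}), $s$ times the above expression for $A_5$ is a holomorphic
multiple of $\Omega_5$. At $s=0$ it is therefore a multiple of $\Omega_3$.
Multiply it by $3ap^4$ and let $p\to\infty$. The convergence is locally uniform,
so $\Omega^\circ$ divides the limit $\sum_k\tau_k\xi_k$, with $\tau_k$ as below.
Since $\deg\Omega^\circ\ge2$, this linear form is zero on $\Pi_3$. That is,
\begin{equation}\label{pk}
\tau_1=\tau_2=\tau_3,\qquad \tau_k=C(v_i,v_j,P_{d_k}T_ev_k).
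\end{equation}
(As a check, for the Majda--Biello system with $D=\operatorname{diag}(d,1)$ one
instance of (\ref{pk}) reads $1/(3d)+2/(d-1)=0$. Its root $d=1/7$ is the value
which needs separate treatment in \cite{vj}.)

\bigskip
We now use these relations to exclude couplings of type $(a,a,b)$. We claim that
\begin{equation}\label{A}
M_y=0\ \text{on }E_a^+\quad\text{for all }y\perp E_a .
\end{equation}
Rescaling $t$ and $u$, we may take $a=1$. For $y\in E_b$ with $b\ne1$, relation
(\ref{s2}) says that on $E_1^+$
\begin{equation}\label{MM}
M_yM_w=M_wM_y=\lambda^{-1}M_{M_wy},\qquad \lambda=\lambda(b)=\frac{3b}{1-b}.
\end{equation}
In particular the symmetric operators $M_y$, $y\perp E_1$, commute on $E_1^+$. If
(\ref{A}) fails, they have a common unit eigenvector $e\in E_1^+$ which they do
not all annihilate. Put $z=e^2$. Then $M_ye=\ip yze$, so the set $\mathcal S$ of
$b\ne1$ with $z_b:=|P_bz|>0$ is not empty. Put also $z_1=\ip ez$.

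Fix $b\in\mathcal S$ and let $f=P_bz/z_b$. Applied to $e$, (\ref{MM}) gives
$\lambda\ip yzM_we=\ip{M_wy}ze$ for all $y\in E_b$. The choice $y=f$ shows that
$e$ is an eigenvector of every $M_w$, and the remaining $y$ then determine
$M_wf$:
\[
M_we=\ip wze,\qquad M_wf=\lambda\ip wzf\qquad(w\in E).
\]
It follows that $P_1z=z_1e$ and $f^2=\lambda z$. For $v\in E_c$ with $c\ne1,b$,
relation (\ref{s1}) with $w=z$ gives $|z|^2C(e,f,v)=0$. Therefore
\[
ef=M_fe+M_ef=z_be+\lambda z_1f .
\]
For the triple $(e,e,f)$, relation (\ref{pk}) now reads
\begin{equation}\label{TT}
\ip{T_ee}e=\ip{T_ef}f,\qquad \ip{T_fe}e=\ip{T_ff}f .
\end{equation}
The first of these equations is
\begin{equation}\label{E1}
\frac{1-\lambda}3|z|^2+2\sum_{c\in\mathcal S}\frac{z_c^2}{1-c}
=\frac{2\lambda^2z_1^2}{1-b},
\end{equation}
and it holds for every $b\in\mathcal S$. Note that $1/(1-b)=1+\lambda/3$.

If $z_1=0$, then (\ref{E1}) gives the same $\lambda$ for all $b\in\mathcal S$. So
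$\mathcal S=\{b\}$, and (\ref{E1}) becomes $\lambda=-7$.

If $z_1\ne0$, then $C(f,f,e)=\lambda z_1\ne0$, and (\ref{s2}) for the triple
$(f,f,e)$ with $w=z$ gives $\lambda=(b-1)/3$. Hence $\lambda^2+3\lambda+1=0$, so
that $\lambda<0$ and $b<1$ for all $b\in\mathcal S$. The left side of (\ref{E1})
then exceeds $(1-\lambda)z_1^2/3$, while the right side is $-2\lambda z_1^2/3$.
Thus $\lambda<-1$. Only one root of the quadratic has this property, so again
$\mathcal S=\{b\}$.

In both cases $\lambda<-1$ and $z=z_1e+z_bf$. The second equation in (\ref{TT}),
multiplied by $1-b$, is then $|z|^2-2z_b^2=\lambda|z|^2-2\lambda^2z_1^2$, or
\[
(\lambda+1)z_b^2=(1-\lambda+2\lambda^2)z_1^2 .
\]
The left side is negative and the right side is not. This proves (\ref{A}).

Couplings of three different eigenvalues are excluded next. Suppose that
$C(v_1,v_2,v_3)\ne0$, where the $d_k$ are distinct and some $v_k$ is active.
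Choose such a triple with $a=d_1$ as large as possible. Splitting $v_2,v_3$ along
$E^+\oplus E^0$ and using (\ref{two}), we may assume that $v=v_2\in E_b$ is
active. Let $e=P_a(v_2v_3)\ne0$. Relation (\ref{s1}), with $v_1$ running over
$E_a$, gives $M_we=0$ for all $w$. Hence $e^2=0$ and $T_ee=0$.

The vector $ev$ is nonzero, since $\ip{ev}{v_3}=|e|^2$. It has no component in
$E_a$, since $M_ve=0$, and none in $E_b$, by (\ref{A}). By the choice of $a$ it
has none in any $E_c$ with $c>a$. So $y=P_bT_ev$ satisfies
\[
\ip yv=2\sum_{c<a}\frac{|P_c(ev)|^2}{a-c}>0 .
\]
However, (\ref{pk}) for the triples $(e,v,v')$ with $v'\in E_c$, $c\ne a,b$,
gives $C(e,y,v')=0$. Consequently
\[
|y|^2=\ip{T_ev}y=2\sum_{c\ne a,b}\frac{\ip{P_c(ev)}{ey}}{a-c}=0,
\]
which is a contradiction.

Together with (\ref{two}) and (\ref{A}), this shows that $C(v_1,v_2,v_3)=0$ for
$v_1\in E_a^+$ unless $d_2=d_3=a$. Hence $L_w=M_w$ on $E_a^+$, and \emph{each
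$E_a^+$ is an ideal of $E$}.

Inside this ideal $U_{ij}=-v_iv_j/(3a\xi_i\xi_j)$. Taking $v_1=\dots=v_4=v$ and
$v_5=w$ in $E_a^+$, we get from (\ref{amp})
\[
A_5=\frac{\ip{v^2v^2-v(vv^2)}{w}}{3a^2\xi_1\xi_2\xi_3\xi_4}.
\]
By (\ref{van}), $v^2v^2=v(vv^2)$. Differentiation in $v$ gives
$4L_{v^2}L_v=L_{vv^2}+L_vL_{v^2}+2L_v^3$ on $E_a^+$, and the skew part of this
identity is $[L_v,L_{v^2}]=0$. So \emph{$E_a^+$ is a Jordan algebra}.

\bigskip
We now restore the matrix $K$. Let $g\in E_a$ be a nonzero idempotent with
$[L_g,D]=0$ and $Bg=\beta g$. We claim that
\begin{equation}\label{Kg}
\beta\ip{Kg}w=\ip{BKg}w=0\qquad\text{whenever }gw=0 .
\end{equation}
It is enough to take $w$ in one eigenspace $E_b$. By (\ref{MB}), $B$ commutes
with $L_g=M_g$.

In a wave solution with $v_1=\dots=v_{n-1}=g$ and $v_n$ arbitrary, every product
in (\ref{rec}) has a factor proportional to $g$. So for $|I|\ge2$ the vectors
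$BU_I$ and, by (\ref{GI}), $G_I$ lie in $\im L_g$, which is orthogonal to $w$.
Thus $\ip w{G^0-Bu_m}$ vanishes on all these solutions. This implies the
identity of differential polynomials
\begin{equation}\label{lin}
\ip w{(G^0)'[\phi g]\,y}=\ip w{By_m}
\end{equation}
in a scalar $\phi$ and a vector $y$. Indeed, if the difference had a nonzero part
of lowest degree $n-1$ in $\phi$, its symbol would appear as the coefficient of
$\epsilon_1\cdots\epsilon_n$.

Let $G^1$ be the part of $G$ of weight $m$. The terms of weight $m+3$ in
$G_t=F'G$ give, with $t$-derivatives taken along (\ref{hom}),
\[
G^1_t-DG^1_{xxx}-(uG^1)_x=KG^0_x-(G^0)'(Ku_x).
\]
Put $u=\phi g$, where $\phi_t=a\phi_{xxx}+\phi\phi_x$, and let $h=\ip w{G^1}$. By
(\ref{lin}),
\begin{equation}\label{h}
h_t-bh_{xxx}=\ip{Kw}{G^0}_x-\ip{BKg}w\,\partial^{m+1}\phi .
\end{equation}
For $\phi$ we take the four-wave solution. It is given by the soliton formula
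\cite{hi}
\[
\phi=12a\,\partial^2\log\det\Big(\delta_{ij}
+\frac{\epsilon_i\exp(\xi_ix+a\xi_i^3t)}{6a\xi_i(\xi_i+\xi_j)}\Big)_{i,j\le4}.
\]
Its coefficients $\phi_I$ have only linear factors in their denominators. With
$\xi_5=-\xi_{1234}$, expanding $\log\det=\operatorname{tr}\log$ gives
\[
\phi_{1234}=-\frac{\xi_5^2\sum_{i<j\le4}\xi_i\xi_j}
{27a^3\xi_1\xi_2\xi_3\xi_4\prod_{i<j\le4}(\xi_i+\xi_j)} .
\]
Set $d_5=b$. By (\ref{GI}), the coefficient of $\epsilon_{1234}$ in (\ref{h}) is
\[
\Omega_5h_{1234}=-\xi_5\Big(\beta\ip{Kg}w\sum_{k\le4}\xi_k^m
-\ip{BKg}w(-\xi_5)^m\Big)\phi_{1234}.
\]
Since $\Omega_5$ is an irreducible cubic, at a generic point of $X_5$ the
coefficient $h_{1234}$ is finite and $\xi_5\phi_{1234}\ne0$. So the bracket
vanishes on $X_5$, and (\ref{ind}) gives (\ref{Kg}).

We can now deduce (iii). Assume (\ref{nd}), and choose a minimal nonzero ideal
$J$ in some $E_a^+$. Then $J^\perp$ is an ideal too, and $JJ^\perp=0$. By
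(\ref{nd}), $J^2\ne0$. So $J$ is a simple finite-dimensional real Jordan algebra.
Such an algebra has a unit $\mathbf 1$ \cite[Ch.~IV]{sc}, and the scalar product
makes it Euclidean. By the spectral theorem \cite[Ch.~III]{fk}, each element of
$J$ is a linear combination of idempotents whose pairwise products vanish.

For $v\in J$ we have $L_v=M_v$, and $L_{\mathbf 1}$ is the orthogonal projection
onto $J$. By (\ref{MB}), $B$ preserves $J$ and $J^\perp$, and $Bv=v(B\mathbf 1)$
on $J$. So $B|_J$ is symmetric and its eigenspaces are ideals. It is therefore a
scalar $\beta$, and $\beta\neq0$ because $J\subset E^+$. Now (\ref{Kg}) gives
$\ip{Kg}w=0$ for every idempotent $g\in J$ and every $w$ with $gw=0$. Taking
$w\in J^\perp$ we get $KJ\subset J$, and $J=E$ by indecomposability.

Let $\kappa=K\mathbf 1$ and $\tilde K=K-L_\kappa$. Then $\tilde K\mathbf 1=0$, and
still $\ip{\tilde Kg}w=0$ when $gw=0$. The choice $w=\mathbf 1-g$ gives
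$\ip{\tilde Kg}g=0$. By the spectral theorem $\ip{\tilde Kv}v=0$ for all $v$, so
$K=L_\kappa$.

It remains to consider $N=2$ when (\ref{nd}) fails. Then $D$ has orthogonal
eigenvectors $g,w$ with $g^2=g$ and $L_w=0$. By (\ref{MB}), $B$ is diagonal in
this basis. As $B\ne0$, (\ref{Kg}) forces $\ip{Kg}w=0$, contrary to
indecomposability. This completes the proof that (i) implies (iii).

\bigskip
Conversely, under (iii) a shift of $u$ and a scaling bring (\ref{sys}) to
Svinolupov's system $u_t=u_{xxx}+uu_x$. To verify (ii), take
\begin{gather*}
\rho=\tfrac12|u_2|^2-\tfrac56\ip u{u_1^2}+\tfrac5{72}|u^2|^2,\\
\gamma=\delta\rho/\delta u=u_4+\tfrac53uu_2+\tfrac56u_1^2+\tfrac5{18}uu^2 .
\end{gather*}
In $\rho_t\sim\ip\gamma{u_3+uu_1}$ the quadratic term is a total derivative. The
cubic terms are equivalent to $(-\frac13+\frac13)C(u_1,u_2,u_2)$, and the quartic
ones to $(-\frac53+\frac56+\frac56)\ip{u_1^2}{uu_1}$. Since Jordan algebras are
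power associative, the quintic term is $\frac1{18}\partial\ip{uu^2}{u^2}$. So
$\rho$ is conserved, and (ii) holds because $\gamma$ has order four.

Now let $\rho$ be any conserved density of (\ref{sys}). Then
$G=\partial(\delta\rho/\delta u)$ is a symmetry. If (i) fails, $G$ has order at
most three and so is a polynomial of weight at most five. Hence
\[
\rho\sim\ip lu+\tfrac12\ip{Q_0u}u+\tfrac12\ip{Q_1u_x}u
-\tfrac12\ip{Q_2u_x}{u_x}+\tfrac16\tilde C(u,u,u),
\]
with $l\in E$, with $Q_0,Q_2,\tilde C$ symmetric and with $Q_1$ skew. In
particular (ii) fails, and the three properties are equivalent.

To count the densities, we write out $\rho_t\sim0$ for this $\rho$. The quadratic
terms give
\begin{equation}\label{quad}
[Q_2,D]=[Q_1,D]=[Q_0,K]=0,\qquad [Q_0,D]+[Q_2,K]=0 .
\end{equation}
The cubic terms give, on $\Pi_3$,
\[
\sum_k\Big(\tilde C\big(v_i,v_j,(\xi_k^3D+\xi_kK)v_k\big)
-C\big(v_i,v_j,(\xi_k^3Q_2+\xi_k^2Q_1+\xi_kQ_0)v_k\big)\Big)=0 .
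\]
The three cubes $\xi_k^3$ are linearly independent on $\Pi_3$, and so are the
three squares. With $Z=Q_2D^{-1}$ and $S=Q_0-ZK$, we get
\[
\tilde C=C(Z\cdot,\cdot,\cdot),\quad L_{Zv}=L_vZ=ZL_v,\quad L_{Q_1v}=0,\quad
L_{Sv}=L_vS .
\]
By (\ref{quad}), $Z$ and $DS$ are symmetric and $[Z,D]=0$. The image of $Q_1$ is
$D$-invariant, so $Q_1=0$ by (\ref{nd}). For $N=2$ this follows instead from
$V\ne0$, since a nonzero skew $2\times2$ matrix is invertible.

We show that $[Z,K]=0$ in each of the three stated cases. This is clear if $K=0$
or $Z$ is scalar. Otherwise it suffices to prove $[Z,S]=0$. Indeed,
$S-S^T=[K,Z]$ then gives $[Z,[Z,K]]=0$, and $Z$ is symmetric. If $L_v\ne0$ for
all $v\ne0$, then $[Z,S]=0$ follows from $L_{SZv}=ZL_vS=L_{ZSv}$. If $N=2$, the
two eigenvectors $e_1,e_2$ of $Z$ diagonalize $D$ and all $L_v$, and we may
assume $e_1^2\ne0$. Then $C(Se_2,e_1,e_1)=C(e_2,Se_1,e_1)=0$, so
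$\ip{Se_2}{e_1}=0$. As $DS$ is symmetric, $S$ is diagonal and commutes with $Z$.

By indecomposability $Z$ is scalar, and after subtracting a multiple of $H$ from
$\rho$ we have $Z=0$. Then $Q_0=S$ commutes with $D$, $K$ and all $L_v$, so it is
scalar too. This proves the last part of our result.

\bigskip
The simple Euclidean Jordan algebras are known \cite[Ch.~V]{fk}. They are
$\mathbb R$, one spin factor in each dimension $N\ge3$, the Hermitian matrices of
size at least three over the reals, complex numbers or quaternions, and the
Albert algebra of dimension 27. None has dimension two. Therefore \emph{every
two-component system (\ref{sys}) either splits by a rotation into two scalar
equations, or has no symmetry of order above three and exactly four
conservation laws}. After a rescaling of the fields, this covers the
Gear--Grimshaw system \cite{gg} with its first order term, whenever its
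dispersion matrix is invertible.

For (\ref{no}) we have $D=1$, $K=0$, and the multiplication matrices of the two
basis vectors are
\[
\begin{pmatrix}2a_1&1\\1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\1&2a_2\end{pmatrix}.
\]
They commute exactly when $a_1+a_2=1$. So the family decoupled by Hu and Liu is
the only one in (\ref{no}) with a fifth conservation law. In particular, the
decoupling for $a_1=\mp a_2$ quoted in \cite{hl} cannot be a splitting of
(\ref{no}) into two KdV equations unless $a_1=a_2=\frac12$.

Neither $\det D\neq0$ nor (\ref{nd}) can be omitted. Ito's integrable system
\cite{ito} has $D=\operatorname{diag}(1,0)$ and $V=q^3+qr^2$, and it is
indecomposable. The three-component system
\[
p_t=p_{xxx}+r_x,\quad q_t=q_{xxx}+r_{xxx},\quad r_t=q_{xxx}+p_x+rr_x
\]
is indecomposable and has an invertible nonscalar $D$, but it violates
(\ref{nd}). Here $\psi=p_{xx}-q$ solves $\psi_t=\psi_{xxx}$, so every
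$(\partial^j\psi)^2$ is conserved.

To sum up, under the stated assumptions one higher symmetry or conservation law
forces a system (\ref{sys}) either to decouple or to be, after a shift and a
scaling, one of finitely many Jordan KdV systems for the given $N$. None of these
contains a parameter. The removal of the parameter from the Nutku--O\u{g}uz
system is a two-component instance of this fact.

\begin{thebibliography}{99}
\bibitem{du} B. Deconinck and J. Upsal, arXiv:1710.09427.
\bibitem{ds} V.G. Drinfeld and V.V. Sokolov, J. Soviet Math. {\bf 30} (1985) 1975.
\bibitem{fk} J. Faraut and A. Kor\'anyi, {\em Analysis on Symmetric Cones}
(Oxford University Press, 1994).
\bibitem{fo} M.V. Foursov, J. Math. Phys. {\bf 44} (2003) 3088.
\bibitem{gg} J.A. Gear and R. Grimshaw, Stud. Appl. Math. {\bf 70} (1984) 235.
\bibitem{hi} R. Hirota, Phys. Rev. Lett. {\bf 27} (1971) 1192.
\bibitem{hs} R. Hirota and J. Satsuma, Phys. Lett. {\bf 85A} (1981) 407.
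\bibitem{hl} H.C. Hu and Q.P. Liu, arXiv:nlin/0110002.
\bibitem{ito} M. Ito, Phys. Lett. {\bf 91A} (1982) 335.
\bibitem{mb} A.J. Majda and J.A. Biello, J. Atmos. Sci. {\bf 60} (2003) 1809.
\bibitem{me} A.G. Meshkov, J. Math. Sci. {\bf 151} (2008) 3167.
\bibitem{mnw} A.V. Mikhailov, V. Novikov and J.P. Wang, arXiv:2606.25802.
\bibitem{msy} A.V. Mikhailov, A.B. Shabat and R.I. Yamilov, Russian Math.
Surveys {\bf 42}, no.~4 (1987) 1.
\bibitem{no} Y. Nutku and \"O. O\u{g}uz, Nuovo Cimento {\bf 105B} (1990) 1381.
\bibitem{ro} R.R. Rosales, Stud. Appl. Math. {\bf 59} (1978) 117.
\bibitem{sak} S.Yu. Sakovich, arXiv:solv-int/9901005.
\bibitem{sw} J.A. Sanders and J.P. Wang, J. Differential Equations {\bf 147}
(1998) 410.
\bibitem{sc} R.D. Schafer, {\em An Introduction to Nonassociative Algebras}
(Academic Press, 1966).
\bibitem{sv} S.I. Svinolupov, Theoret. Math. Phys. {\bf 87} (1991) 611.
\bibitem{vj} J. Vodov\'a-Jahnov\'a, arXiv:1405.7858.
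\bibitem{zo} V.E. Zakharov, A.V. Odesskii, M. Onorato and M. Cisternino,
arXiv:1204.2793.
\bibitem{zs} V.E. Zakharov and E.I. Schulman, Physica D {\bf 29} (1988) 283.
\end{thebibliography}
\end{document}
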